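# Routing Many Agents in Connected Temporal Graphs in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how many time steps are needed to route many agents without interference through an $n$-vertex temporal graph whose layers are connected but otherwise arbitrary. One agent may need $n-1$ steps. We show that $n$ agents need only a polylogarithmic factor more: every permutation of the vertices can be routed via matchings in $O(n\log^8 n)$ steps. Up to the logarithms, this extends the theorem of Alon, Chung, and Graham from static to temporal graphs. It follows from a general principle: in every temporal graph, giving the agents individual destinations costs at most a polylogarithmic factor over worst-case routing of interchangeable agents.

We obtain similar bounds when agents may not swap places. Any $k$ source-sink pairs can be linked by strict temporal walks of congestion two in $O((n+k)\log^6 n)$ steps. The walks can be made temporally disjoint if the layers have logarithmic connectivity, and constant connectivity suffices at the price of a factor $n^{\varepsilon}$. All routings can be computed in expected polynomial time.

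## 1 Introduction

Finding many disjoint paths is NP-hard, so much of their theory concerns conditions that guarantee a solution. Two classic results show that connectivity is such a condition. Bollobás and Thomason [4] proved that connectivity $22k$ allows one to link any $k$ disjoint pairs of vertices. Alon, Chung, and Graham [1] proved that tokens on the vertices of a connected graph can be permuted arbitrarily in $3n$ steps, where each step swaps tokens along a matching.

We seek such guarantees for temporal graphs, whose edge set changes from step to step. Klobas, Mertzios, Molter, Niedermeier, and Zschoche [13] introduced *temporally disjoint* walks, which never occupy a vertex simultaneously, and showed that finding them is NP-hard even on a temporal line. We consider the standard setting in which every layer is connected and an agent crosses at most one edge per step.

Here, $k$ agents can travel one after another in $k(n-1)$ steps, and the question is whether they can travel together. The static methods do not answer it. They rely on a fixed spanning tree, on delaying an agent until its route is clear, or on undoing earlier moves. None of this is possible if an edge never reappears.

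**Related work.** Klobas et al. [13] and Kunz, Molter, and Zehavi [14] study the parameterized complexity of temporally disjoint paths and walks. Like [14], we use strict walks. For the non-strict walks of [13] our question is trivial, since each connected layer can serve one pair.

For a single agent, the main problem studied on connected layers is exploration. It can require $\Omega(n^2)$ steps [10]; see [3] for recent upper bounds. For many agents, Menger's theorem shows that $k$ messages can be gathered at one vertex in $O(n+k)$ steps [9, 17]. That argument needs a common destination and unbounded storage at the vertices. For individual destinations and bounded storage, we know of no earlier asymptotic improvement on routing the agents one by one.

Routing via matchings on static graphs is studied in [1, 2, 18], and synchronous pebble motion in [16]. We know of no earlier bound for routing via matchings on arbitrary connected layers.

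We use the cut-matching game of Khandekar, Rao, and Vazirani [12], which was brought to disjoint paths by Rao and Zhou [20] and is central to later work [8]. We also use results on vertex sampling [6, 7].

**Our contributions.** Our results fall into two groups, summarized in Table 1.

First, we treat fully occupied graphs. Call a time window *versatile* if it can move every set of tokens onto every vertex set of the same size. We prove that $O(\log^7 n)$ versatile windows realize every permutation, however unrelated the windows are (Theorem 5). We also prove that $O(n\log n)$ connected layers always form a versatile window.

Second, we construct temporally disjoint walks. For this we need vertices where agents can wait without blocking the others. We obtain them from the terminals, from congestion two, or from higher connectivity. The case of disjoint walks in layers that are merely connected remains open.

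| Layers | Task | Sufficient number of steps | |
|---|---|---|---|
| connected | any permutation | $O(n\log^8 n)$ | Cor. 6 |
| $\kappa$-connected | any permutation | $O((n/\kappa+\log n)\log^8 n)$ | Cor. 6 |
| connected, well-formed instance | $k$ disjoint walks | $O(n\log^6 n)$ | Cor. 8 |
| connected | $k$ walks, congestion two | $O((n+k)\log^6 n)$ | Thm. 10 |
| $\kappa$-connected | $k$ disjoint walks | $O((n+k\,n^{100/\sqrt\kappa})\log^6 n)$ | Thm. 11 |
| $(c\log n)$-connected | $k$ disjoint walks | $O((n+k)\log^6 n)$ | Thm. 11 |

*Table 1: Overview of the results. All bounds are optimal up to polylogarithmic factors and, in the fifth row, the factor $n^{100/\sqrt\kappa}$.*

## 2 Preliminaries and problem definition

We write $[a,b]=\{a,\dots,b\}$ and $[b]=[1,b]$. Connectivity always means vertex connectivity. All our constructions are randomized algorithms that never err and run in expected polynomial time.

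**Temporal graphs and temporally disjoint walks.** A temporal graph $\mathcal G=(V,(E_t)_{t\in[T]})$ has $n=|V|\ge2$ vertices and *layers* $(V,E_t)$. A *window* is an interval of time steps.

A *temporal $(s,z)$-walk* is a sequence of moves $(v_{i-1},v_i,t_i)_{i=1}^{\ell}$ with $v_0=s$, $v_\ell=z$, $\{v_{i-1},v_i\}\in E_{t_i}$, and $t_1<\dots<t_\ell$. It *visits* an inner vertex $v_i$ during $[t_i,t_{i+1}]$, the vertex $v_0$ at time $t_1$, and the vertex $v_\ell$ at time $t_\ell$. A family of walks has *congestion* $c$ if no vertex is visited by more than $c$ of them at one time. Walks of congestion one are *temporally disjoint*.

> **Temporally Disjoint Walks**
> **Input:** A temporal graph and a multiset $S$ of $k$ pairs $(s_i,z_i)$ with $s_i\ne z_i$.
> **Task:** Link $S$, that is, find temporally disjoint $(s_i,z_i)$-walks for all $i\in[k]$.

**Schedules.** A *schedule* for a window chooses a matching $M_t\subseteq E_t$ in each of its steps. Place a token on every vertex, and in step $t$ swap the tokens along every edge of $M_t$. The schedule *realizes* the permutation that maps the start vertex of each token to its final vertex.

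> **Temporal Routing via Matchings**
> **Input:** A temporal graph and a permutation of $V$.
> **Task:** Find a schedule that realizes the permutation.

In connected layers, the set of vertices reachable from a source grows in every step until it is $V$. Conversely, the $\kappa$-th power of a path has diameter at least $(n-1)/\kappa$, and disjoint walks with a common source start at different times. This gives the following.

**Observation 1.** *If all layers are connected, then $k(n-1)$ steps suffice to link $S$. With $\kappa$-connected layers, $\Omega(n/\kappa+k)$ steps may be needed to link $S$, even with congestion two, and $\Omega(n/\kappa)$ steps may be needed to realize a permutation.*

In our results on walks we may therefore assume that $n$ exceeds any fixed constant.

**Trajectories.** A *trajectory* in the window $[a+1,b]$ is a sequence of vertices $p(a),\dots,p(b)$ such that, for each $t$ in the window, $p(t-1)=p(t)$ or $\{p(t-1),p(t)\}\in E_t$. It *uses* both $p(t-1)$ and $p(t)$ at time $t$. Trajectories are *independent* if no two use the same vertex at the same time. The moves of independent trajectories form temporally disjoint walks, and in each step these moves form a matching.

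**Backbones.** Let $\varphi$ be a nondecreasing integer function with $1\le\varphi(x)\le x$. A set $U\subseteq V$ is a *$\varphi$-backbone* if, in every layer, any two disjoint sets $X,Y\subseteq V$ of equal size $x$ are joined by $\varphi(x)$ vertex-disjoint paths with all inner vertices in $U$. We put
$$\theta=\sum_{j\ge 0:\;2^j\le n}\frac{2^j}{\varphi(2^j)}\;<\;2n .$$
We need three examples.

- If $U$ is connected and dominating in every layer, then it is a backbone with $\varphi=1$.
- If all layers are $\kappa$-connected, then by Menger's theorem $V$ is a backbone with $\varphi(x)=\min\{x,\kappa\}$. Here $\theta=O(n/\kappa+\log n)$.
- Suppose that all layers have *vertex expansion* $h\le1$: every set of $x\le n/2$ vertices has at least $hx$ outside neighbors. A separator of size $c$ between two sets of size $x$ then satisfies $c\ge h(x-c)$. So $V$ is a backbone with $\varphi(x)=\lceil hx/2\rceil$, and $\theta=O(h^{-1}\log n)$.

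## 3 The case of interchangeable agents

We begin by moving a set of agents onto a set of vertices, without prescribing who goes where. This is not directly a flow problem, because no agent may enter a vertex while another leaves it. We turn it into one by a random restriction. As in cut sampling [11], we then need a union bound over cuts. The key point is that, between any two times, a small cut has a description whose length is governed by its smaller side.

**Theorem 2.** *Let $U$ be a $\varphi$-backbone. There is a $\tau=O(\theta\log n)$ with the following property. For every window of $\tau$ steps and all $A,B\subseteq V$ with $|A|=|B|$, there are $|A|$ independent trajectories from $A$ to $B$ in which every move starts in $U\cup A$ and ends in $U\cup B$.*

We call such a family a *transfer* from $A$ to $B$. If $A$, $B$, and $U$ are pairwise disjoint, then each of its trajectories uses only its two ends and vertices of $U$.

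*Proof.* Let the window be $[\tau]$ and let $k=|A|\ge1$. Put $V^+=U\cup A$, $V^-=U\cup B$, and $V'=V^+\cup V^-$.

**Construction.** In each step, declare each vertex a *sender* or a *receiver* by an independent fair coin. Define a digraph $D$ on the nodes $V'\times[0,\tau]$ with two kinds of arcs:

- $(v,t-1)\to(v,t)$ for all $v$ and $t$;
- $(u,t-1)\to(v,t)$ whenever $\{u,v\}\in E_t$, $u\in V^+$ is a sender in step $t$, and $v\in V^-$ is a receiver in step $t$.

Compute a maximum family of node-disjoint paths from $A\times\{0\}$ to $B\times\{\tau\}$.

**Correctness.** The paths are independent trajectories. Otherwise, one would leave a vertex in the step in which another enters it, and that vertex would be both a sender and a receiver. It remains to show that there are $k$ paths with probability at least $1/2$.

We first define a good event. Let $m\le n$ be a power of two. An *$m$-seed* consists of

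- a time $s\in[0,\tau]$,
- a set $R_s\subseteq V'$ such that $R_s$ or $V'\setminus R_s$ has fewer than $4m$ elements, and
- a set $X'$ of fewer than $2m$ nodes with times after $s$.

With $L=4n\tau$, there are at most $L^{7m}$ such seeds.

A seed determines sets $R_t$ for $t>s$. A vertex $v\notin R_{t-1}$ is a *gain* in step $t$ if $D$ has an arc from $R_{t-1}\times\{t-1\}$ to $(v,t)$. We obtain $R_t$ from $R_{t-1}$ by adding the gains and then removing every $v$ with $(v,t)\in X'$.

Before the coins of step $t$ are revealed, fix a maximum matching in $E_t$ between $R_{t-1}\cap V^+$ and $V^-\setminus R_{t-1}$. Each of its edges is a *trial*, which *succeeds* if its first end is a sender and its second end is a receiver. Given all earlier trials, a trial succeeds with probability $1/4$. Different successes give different gains.

Let $Q_m=\lceil300\,m\ln L\rceil$. The seed is *bad* if it makes at least $Q_m$ trials and fewer than $6m$ of the first $Q_m$ succeed. Since $6m\le Q_m/8$, Chernoff's bound shows that this has probability at most $e^{-Q_m/32}\le L^{-9m}$. Hence, with probability at least $1-\sum_m L^{-2m}\ge1/2$, no seed is bad.

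Assume that no seed is bad and that there are fewer than $k$ paths. By Menger's theorem, a node set $X$ with $|X|<k$ separates $A\times\{0\}$ from $B\times\{\tau\}$. Let $R_t$ be the set of vertices $v$ such that $(v,t)$ is reachable from $A\times\{0\}$ in $D-X$, and let $N_t=V'\setminus R_t$. Let $x_{\le t}$ and $x_{>t}$ count the nodes of $X$ with times at most $t$ and after $t$, respectively.

Following the waiting arcs shows that $|A\cap N_t|\le x_{\le t}$ and $|B\cap R_t|\le x_{>t}$. As $x_{\le t}+x_{>t}<k$, we obtain
$$|B\cap R_t|\le x_{>t}<|A\cap R_t|\qquad\text{and}\qquad|A\cap N_t|\le x_{\le t}<|B\cap N_t| .$$
Put $a_t=|R_t\cap V^+|$ and $b_t=|N_t\cap V^-|$. Since $V'\setminus V^+\subseteq B$ and $V'\setminus V^-\subseteq A$, it follows that
$$x_{>t}<a_t,\qquad|R_t|<2a_t,\qquad x_{\le t}<b_t,\qquad|N_t|<2b_t. \tag{1}$$
In particular, $a_t,b_t\ge1$.

The *type* of a time $t$ records whether $a_t\le b_t$, together with the power of two $m$ that satisfies $m\le\min\{a_t,b_t\}<2m$. Fix a type, and let $s$ and $s'$ be its first and last time. Let $X'$ be the set of nodes of $X$ with times in $[s+1,s']$. By (1), one of the following holds:

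- $|R_s|,|R_{s'}|<4m$ and $|X'|\le x_{>s}<2m$;
- $|N_s|,|N_{s'}|<4m$ and $|X'|\le x_{\le s'}<2m$.

So $(s,R_s,X')$ is an $m$-seed, and it generates the sets $R_t$ up to time $s'$. Its number of gains up to that time is at most $|R_{s'}|-|R_s|+|X'|<6m$. As the seed is not bad, it makes fewer than $Q_m$ trials in these steps.

On the other hand, let $t<s'$ have the fixed type. Layer $t+1$ contains $\varphi(m)$ disjoint paths from $R_t\cap V^+$ to $N_t\cap V^-$ with inner vertices in $U\subseteq V^+\cap V^-$. Each of them contains an edge from $R_t\cap V^+$ to $N_t\cap V^-$. Thus step $t+1$ makes at least $\varphi(m)$ trials.

The type therefore occurs at most $1+Q_m/\varphi(m)\le302\,m\ln L/\varphi(m)$ times. Summing over all types gives $\tau+1\le604\,\theta\ln(4n\tau)$. Since $\theta<2n$, this is false for $\tau=\lceil c\,\theta\log n\rceil$ with a sufficiently large constant $c$.

**Running time.** We repeat the experiment until it succeeds. In expectation, this takes at most two maximum flow computations. ∎

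## 4 Networks built by an adversary

A transfer pairs $A$ with $B$ in a way that we do not control, and we cannot use the same pairing twice. We now show that such pairings still suffice to build a useful network.

Consider the following game on a set $P$ of $m$ *wires*. In *stage* $i$, we choose disjoint sets $A,B\subseteq P$ of size $\lfloor m/2\rfloor$. An adversary answers with a permutation $\pi_i$ of $P$ such that $\pi_i(A)=B$ and $\pi_i(B)=A$. After $d$ stages, the resulting *network* is the digraph on $P\times[0,d]$ with the arcs
$$(v,i-1)\to(v,i)\qquad\text{and}\qquad(v,i-1)\to(\pi_i(v),i).$$

The network is a *$K$-router* if the following holds for every $r$. Given distinct wires $x_1,\dots,x_r$ and distinct wires $y_1,\dots,y_r$, there are node-disjoint paths from $(x_j,0)$ to $(y_j,d)$ for at least $r/K$ indices $j$.

**Theorem 3.** *Against every adversary, we can build a $K$-router in $d=O(\log^2m)$ stages, where $K=6d+8$.*

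The construction below is the argument of Khandekar, Rao, and Vazirani [12]. We include it because our adversary answers with permutations rather than matchings; see also Louis [15]. Running it twice follows Valiant's two-phase routing [21].

*Proof.* For $m=1$ take $d=0$. Now let $m\ge2$. Consider the random walk that takes each of its two outgoing arcs with probability $1/2$. Its transition matrix between any two levels is doubly stochastic.

**Construction.** For a wire $v$, define $q_v\in\mathbb R^P$ by letting $q_v(x)+1/m$ be the probability that the walk from $(x,0)$ is on wire $v$ at the current level. Then $\sum_vq_v=0$. Put $\Psi=\sum_v\|q_v\|^2$, which is initially $m-1$. A stage with answer $\pi$ replaces $q_{\pi(v)}$ by $(q_v+q_{\pi(v)})/2$. It therefore decreases $\Psi$ by $\frac14\sum_v\|q_v-q_{\pi(v)}\|^2$.

Draw a standard Gaussian vector $\xi$ and put $u_v=\langle\xi,q_v\rangle$. The sum $\sum_vu_v^2$ has mean $\Psi$ and second moment at most $3\Psi^2$. By the Paley–Zygmund inequality, it is at least $\Psi/2$ with probability at least $1/12$. By the Gaussian tail bound,
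$$(u_v-u_w)^2\le14\ln m\cdot\|q_v-q_w\|^2\quad\text{for all }v,w,$$
except with probability at most $m^{-5}\le1/32$. Resample until both properties hold.

Let $A$ and $B$ consist of the $\lfloor m/2\rfloor$ wires with the smallest and the largest values $u_v$, respectively. Let $\eta$ be a median of these values. Since $\sum_vu_v=0$, every answer $\pi$ satisfies
$$\sum_v(u_v-u_{\pi(v)})^2\ \ge\ \sum_v(u_v-\eta)^2\ \ge\ \sum_vu_v^2\ \ge\ \Psi/2 .$$
So $\Psi$ decreases by at least $\Psi/(112\ln m)$. After $O(\log^2m)$ stages we have $\Psi\le1/(4m^2)$, and all transition probabilities lie in $[\frac1{2m},\frac3{2m}]$. Call this sequence of stages a *mixer*. Our network consists of two mixers, built one after the other.

**Correctness.** Write $p(\cdot,\cdot)$ for the transition probability between two nodes. Multiplication by a doubly stochastic matrix averages entries. Hence $p$ lies in $[\frac1{2m},\frac3{2m}]$ whenever a whole mixer lies between the two nodes.

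Independently for each $j$, sample a walk from $(x_j,0)$ conditioned to end at $(y_j,d)$. It passes through a node $w$ with probability
$$\frac{p(x_j,w)\,p(w,y_j)}{p(x_j,y_j)} .$$
This is at most $3p(x_j,w)$ if $w$ lies in the first mixer, and at most $3p(w,y_j)$ if $w$ lies in the second. By double stochasticity, these probabilities sum over $j$ to at most $3$. Thus each walk meets at most $3(d+1)$ others in expectation.

Order the walks randomly, and keep a walk if it precedes all walks that it meets. The kept walks are disjoint. By Jensen's inequality, their expected number is at least $r/(3d+4)=2r/K$.

**Running time.** Each stage needs a constant expected number of samples $\xi$. At most $r$ walks are kept, so at least $r/K$ are kept with probability at least $1/K$, and we repeat until this happens. ∎

## 5 The case of fully occupied graphs

Recall that a window is *versatile* if, for all $A,B\subseteq V$ of equal size, some schedule for it moves the tokens of $A$ onto $B$. Such a schedule may also displace every other token. The next lemma separates this displacement, which becomes a fixed permutation, from many exchanges that remain freely selectable. Its first-come rule is reminiscent of the rerouting in Pym's linkage theorem [19].

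**Lemma 4.** *Consider a versatile window and disjoint sets $A,B\subseteq V$ of equal size. There are a permutation $\gamma$ of $V$ and a set $M$ of at least $|A|/2$ disjoint pairs from $A\times B$ such that, for every $M'\subseteq M$, some schedule realizes*
$$\gamma\circ\prod_{(a,b)\in M'}(a\;b).$$

*Proof.* Take a schedule $\Sigma$ that moves $A$ onto $B$. Name each token by its start vertex. Call the tokens of $A$ *red* and those of $B$ *blue*. Initially, all red and blue tokens are *fresh*.

**Construction.** We build a *base run* by processing the swaps of $\Sigma$ in chronological order. For each swap, look at the two tokens that the base run currently has on its vertices.

1. If neither is a fresh red token, discard the swap.
2. If they are a fresh red token $a$ and a fresh blue token $b$, mark the swap as *optional* and do not execute it. Add $(a,b)$ to $M$. The two tokens are no longer fresh.
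3. Otherwise, execute the swap.

Let $\gamma$ be the permutation realized by the base run.

**Correctness.** All three cases preserve two invariants: every fresh red token is where $\Sigma$ has it, and every fresh blue token is on its start vertex.

At the end, the $|A|-|M|$ fresh red tokens therefore stand on distinct vertices of $B$. The blue tokens that started on these vertices have moved, so they are not fresh. Exactly $|M|$ blue tokens are not fresh, and hence $|A|-|M|\le|M|$.

Executing the optional swap of a pair $(a,b)$ exchanges the remaining routes of $a$ and $b$ and affects no other token. Since the pairs are disjoint, any subset of the optional swaps can be executed with the stated effect. ∎

The permutation $\gamma$ may also displace tokens that have already reached their destinations. We therefore build a complete permutation network before looking at the permutation to be routed. All displacements are then known in advance and can be compensated.

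**Theorem 5.** *In any temporal graph, $O(\log^7n)$ consecutive versatile windows suffice to realize every permutation of $V$.*

*Proof.* We apply Lemma 4 in one window after another and concatenate the base runs. A *wire* is the route of a token in this concatenation, named by its start vertex. An optional swap is a *switch*: turning it on exchanges the tokens on two wires. Let $\Gamma$ be the permutation realized by the whole base run. If a setting of the switches permutes the tokens among the wires by $\sigma$, then the corresponding schedule realizes $\Gamma\circ\sigma$. So it suffices to build switches that can produce every $\sigma$.

Let $A$ and $B$ be disjoint sets of wires of equal size. Applied to their current positions, Lemma 4 matches at least half of them by switches. Repeating this on the unmatched wires for $O(\log n)$ windows gives a perfect matching of switches between $A$ and $B$. We call it a *column*.

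A column is a valid answer in the game of Section 4. Node-disjoint paths in the resulting network determine consistent switch settings, because two paths that enter the same switch leave it on different wires. Fix $d,K=O(\log^2n)$ that bound the parameters of Theorem 3 for all $m\le n$.

**Construction.** We proceed in phases, maintaining a set $W$ of active wires. Initially, all wires are active. A phase splits $W$ into a set $O$ of size $\lfloor|W|/2\rfloor$ and the rest $P$, and fixes $P_0\subseteq P$ with $|P_0|=|O|$. It consists of $\lceil2K\ln n\rceil$ *attempts*, each newly built from

1. a column between $O$ and $P_0$,
2. a $K$-router on $P$, and
3. another column between $O$ and $P_0$.

The next phase has active set $P$. We stop when one active wire remains.

**Correctness.** Let every token have a destination wire, given by $\sigma$. We maintain that, at the start of a phase, every inactive wire carries the token destined for it. Then the tokens destined for $W$ lie on $W$.

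Consider an attempt, and let $O'$ be the set of the $r$ wires of $O$ that carry a wrong token. The $r$ tokens destined for $O'$ lie on $O'\cup P$. If at least half of them lie on $P$, leave the first column off. Otherwise, turn on the switches of those wires of $O'$ that carry such a token. In both cases, at least $r/2$ of these tokens now lie on $P$.

Ask the router to take each of them to the wire that the second column matches to its destination. At least $r/(2K)$ tokens arrive, and we turn on their switches in the second column. No wire of $O\setminus O'$ is disturbed.

Thus every attempt multiplies $r$ by at most $1-1/(2K)$. After the phase, $r\le(n/2)e^{-\ln n}<1$, so the invariant is maintained. When only one wire is active, it must carry the correct token as well.

**Number of windows.** There are $O(\log n)$ phases, $O(K\log n)$ attempts per phase, at most $d+2$ columns per attempt, and $O(\log n)$ windows per column. The product is $O(\log^7n)$. ∎

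If $V$ is a $\varphi$-backbone, then Theorem 2 shows that every window of $O(\theta\log n)$ steps is versatile: we swap along the moves of a transfer. The construction above takes expected polynomial time when it is given these transfers. We obtain the following.

**Corollary 6.** *Every permutation can be routed via matchings in*

- *$O(n\log^8n)$ steps if all layers are connected,*
- *$O((n/\kappa+\log n)\log^8n)$ steps if all layers are $\kappa$-connected, and*
- *$O(h^{-1}\log^9n)$ steps if all layers have vertex expansion $h\le1$.*

## 6 Temporally disjoint walks

We now forbid agents to swap places. The idea is to keep waiting agents outside a backbone and to simulate a router by transfers.

**Theorem 7.** *Let $U$ be a $\varphi$-backbone, and let $Z\subseteq V\setminus U$ have size $g\ge4$. Any $k$ pairs with distinct sources and distinct sinks can be linked in $O((k/g+\log n)\,\theta\log^5n)$ steps, by walks whose inner vertices lie in $U\cup Z$.*

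*Proof.* Let $m=2\lfloor g/4\rfloor$, and fix two disjoint subsets of $Z$ of size $m$, called *banks*. Let $d,K=O(\log^2n)$ be as in Theorem 3. We work in *rounds* that occupy disjoint windows. Every transfer gets its own window of length $\tau$ from Theorem 2.

**Construction.** A round selects a *batch* of $r$ unlinked pairs, where $r$ is the minimum of $m$ and the number of unlinked pairs. First, it computes a transfer from their sources to $r$ vertices of one bank. We identify this bank with the wires and let $x_j$ be the wire reached from $s_j$.

Next, the round plays the game of Section 4. Suppose that a stage asks for the halves $A,B$ of the current bank. Split the other bank into halves $A',B'$ and compute four transfers:
$$A\to A',\qquad B\to B',\qquad A\to B',\qquad B\to A'.$$
The first two define a bijection $\sigma$ between the banks, and the last two define a bijection $\sigma'$. From now on, the wire represented by $v$ is represented by $\sigma(v)$, and the other bank becomes current. We answer with $\pi=\sigma^{-1}\circ\sigma'$, which exchanges $A$ and $B$. An agent that follows $\sigma$ stays on its wire $v$, and an agent that follows $\sigma'$ changes to wire $\pi(v)$.

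After the last stage, the round computes a transfer from $r$ vertices of the current bank to the sinks of the batch. Let $y_j$ be the wire from which $z_j$ is reached.

No agent has moved so far. Theorem 3 now gives node-disjoint paths from $(x_j,0)$ to $(y_j,d)$ for at least $r/K$ indices $j$. Only these agents travel. Each follows its trajectory in the first transfer, then one trajectory per stage as dictated by its path, and finally its trajectory in the last transfer.

**Correctness.** In the first and the last transfer, all agents that are present follow independent trajectories. In a stage, each agent is assigned one vertex in each bank. These vertices are distinct for different agents, because the paths in the router are node-disjoint.

The transfers of a stage run between disjoint subsets of $V\setminus U$. Hence an agent uses no bank vertex other than its own two. It uses $U$ only during its own transfer, in which the trajectories are independent. So the walks are temporally disjoint. The restriction on moves in Theorem 2 ensures that their inner vertices lie in $U\cup Z$.

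**Number of steps.** A round links at least $m/K$ pairs or at least a $1/K$ fraction of the remaining pairs. Thus there are $O(K(k/g+\log n))$ rounds, each of $(4d+2)\tau$ steps. ∎

The terminals themselves may provide the space for waiting. Following the terminology of multi-agent path finding [5], call an instance *well-formed* if its $2k$ terminals are distinct and the other vertices form a connected dominating set in every layer.

**Corollary 8.** *Every well-formed instance can be linked in $O(n\log^6n)$ steps. This holds even if each agent occupies its source from the beginning and its sink until the end.*

*Proof.* Let $U$ be the set of non-terminals. If $k<6$, use one transfer per pair. Otherwise, run the preceding construction with $m=2\lfloor k/6\rfloor$.

At the start of each round, exactly $k\ge3m$ terminals are empty. So we can choose the two banks of this round among the empty terminals that are not sinks of the batch. Every transfer then runs between disjoint sets of terminals, and no trajectory uses a terminal other than its own ends. Hence no waiting agent is disturbed. There are $O(K\log n)$ rounds. ∎

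Next, we allow arbitrary multisets of pairs.

**Lemma 9.** *Let $U$ be connected and dominating in every layer, and let $g=|V\setminus U|\ge12$. Then every multiset of $k$ pairs can be linked in $O((1+k/g)\,n\log^6n)$ steps.*

*Proof.* Split $V\setminus U$ into three parts of size at least $\lfloor g/3\rfloor$. Assign each pair to a part that contains neither of its terminals. Divide the pairs assigned to each part into groups of at most $g$, so that there are $O(1+k/g)$ groups in total.

Consider a group assigned to the part $Z$. For each of its pairs, add new leaves $s_i'$ and $z_i'$ that are adjacent to $s_i$ and $z_i$, respectively, in every layer. The enlarged graph has at most $3n$ vertices, and $V\setminus Z$ is connected and dominating in each of its layers. Theorem 7 links the pairs $(s_i',z_i')$ in $O(n\log^6n)$ steps with all inner vertices in $V$. Delete the first and the last move of each walk. Finally, treat the groups one after another. ∎

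**Theorem 10.** *If all layers are connected, then for every multiset of $k$ pairs there are temporal $(s_i,z_i)$-walks of congestion two within $O((n+k)\log^6n)$ steps.*

*Proof.* Attach a new leaf $v'$ to every vertex $v$ in every layer, and apply Lemma 9 with $U=V$ and $g=n$. Delete all moves along the new edges. A resulting walk visits $v$ at time $t$ only if the original walk visits $v$ or $v'$ at time $t$. At most two walks do so. ∎

Finally, higher connectivity provides waiting space within the graph itself.

**Theorem 11.** *There is a constant $c$ such that the following holds whenever all layers are $\kappa$-connected.*

1. *Every multiset of $k$ pairs can be linked in $O((n+k\,n^{100/\sqrt\kappa})\log^6n)$ steps.*
2. *If $\kappa\ge c\log n$, then $O((n+k)\log^6n)$ steps suffice. If, in addition, the sources are distinct and the sinks are distinct, then $O((n/\kappa+\log n)\log^6n)$ steps suffice.*

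*Proof.* By treating groups of $n$ pairs one after another, we may assume $k\le n$. For large $n$, we then need at most $n^3$ layers in the first part and at most $n^2$ layers in the second.

**Part 1.** If $n^{1-100/\sqrt\kappa}<48$, then Observation 1 gives the bound. Otherwise, $q=1/\sqrt\kappa\le1/2$. We use the layering argument of Censor-Hillel, Ghaffari, and Kuhn [7].

Let $\ell=\lceil20\ln n\rceil$. In each of $2\ell$ iterations, pick every vertex independently with probability $q$. Let $U$ be the set of vertices picked at least once. A vertex remains outside $U$ with probability
$$(1-q)^{2\ell}\ \ge\ e^{-4q\ell}\ \ge\ n^{-100/\sqrt\kappa}.$$
By Chernoff's bound, $|V\setminus U|\ge\frac12n^{1-100/\sqrt\kappa}\ge24$ with probability at least $1-e^{-6}$.

Fix a layer. After $\ell$ iterations, the picked set dominates it, except with probability at most $ne^{-\ell}$. Now suppose that the current picked set $W$ is dominating and has $N\ge2$ components, and let $C$ be one of them. By Menger's theorem, there are $\kappa$ internally disjoint paths from $C$ to $W\setminus C$ with all inner vertices outside $W$.

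On each path, consider the last inner vertex with a neighbor in $C$. Its successor lies in $W\setminus C$ or, by domination, has a neighbor there. Picking these two vertices therefore merges $C$ with another component. This gives $\kappa$ independent chances, each of probability at least $q^2=1/\kappa$. So $C$ merges in the next iteration with probability at least $1-1/e>1/2$.

No new components arise, since $W$ is dominating. Hence each iteration multiplies the expectation of $N-1$ by at most $3/4$. Altogether, $U$ fails to be connected and dominating in the layer with probability at most $ne^{-\ell}+n(3/4)^\ell\le n^{-4}$. A union bound over the layers and Lemma 9 complete the proof.

**Part 2.** We use the vertex sampling theorem of Censor-Hillel, Ghaffari, Giakkoupis, Haeupler, and Kuhn [6] in the following form. If an $n$-vertex graph is $\kappa$-connected with $\kappa\ge c\log n$ for a sufficiently large constant $c$, then a uniformly random vertex subset induces an $\Omega(\kappa)$-connected subgraph with probability at least $1-n^{-3}$.

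Let $U$ be such a subset. By this theorem, Chernoff's bound, and a union bound, there is a $\kappa'=\Omega(\kappa)$ such that the following hold with probability at least $1/2$:

- $|V\setminus U|\ge n/4$;
- in every layer, $U$ induces a $\kappa'$-connected subgraph;
- in every layer, every vertex has at least $\kappa'$ neighbors in $U$.

Lemma 9 gives the first bound. For the second, let $X$ and $Y$ be disjoint sets of size $x$. In any layer restricted to $U\cup X\cup Y$, no set of fewer than $\min\{x,\kappa'\}$ vertices separates $X$ from $Y$. By Menger's theorem, $U$ is a backbone with $\varphi(x)=\min\{x,\kappa'\}$. Now apply Theorem 7 with $Z=V\setminus U$.

**Running time.** In both parts, the required properties of $U$ can be checked in polynomial time, and we resample until they hold. ∎

## 7 Conclusion

We showed that connected layers let all $n$ agents reach individual destinations almost as fast as a single agent can in the worst case, provided that agents may swap places. Without swaps, the same holds with congestion two, for well-formed instances, and for layers of logarithmic connectivity. The proofs never need an edge to appear twice.

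The main question we leave open is whether $(n+k)\operatorname{polylog}n$ steps suffice for temporally disjoint walks when the layers are only connected. Our method needs space for waiting, which a path offers only at its ends. We also made no attempt to optimize the logarithms, and we know of no example in which routing a permutation takes more than $O(n)$ steps. Finally, our walks revisit vertices. Given the differences between walks and paths found in [13, 14], it would be interesting to know whether temporally disjoint paths obey similar bounds.
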